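# Deposition of magnetic particles: A rigorous study of the growth probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically a lattice model in which magnetic particles diffuse onto a line while interacting with the deposit through dipolar forces. For every effective temperature $T^*>0$, every deposit and every arrangement of its dipoles, we prove that the growth probabilities have the same moments of order $q\ge1$ as those of a non-interacting walker, up to factors independent of the deposit and of the system size. At distance $r$ from the deposit, the arrival distributions of the two walkers differ by a relative error $O(1/rT^*)$. The information dimension is therefore 1 and the smallest singularity exponent at least $1/2$, so the lower values found in simulations cannot persist in large systems. We also establish Halsey's electrostatic relation and Kesten's bound $D\ge 3/2$ for dipolar deposits. Equality of the fractal dimensions of deposits grown at different temperatures is not proved.

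## I. Introduction

The performance of a magnetic coating depends on how its particles were assembled. Dipolar forces are long-ranged and favour chains, so they might be expected to change the large-scale structure of anything grown by diffusion. Whether they really change its scaling exponents, or only delay the approach to them, has proved hard to decide numerically.

Pastor-Satorras and Rubí [1] found that the fractal dimension $D$ of off-lattice dipolar aggregates falls from about 1.7 towards 1.1 on cooling. De los Santos, Tasinkevych, Tavares and Teixeira [2] simulated deposition on a line. They obtained apparent dimensions as low as 1.4 at small heights, but argued for a crossover to the behaviour of ordinary diffusion-limited deposition (DLD). Larger simulations supported this view and gave a crossover height exponential in $1/T^*$ [3]. Tasinkevych, Tavares and de los Santos [4] then measured the growth probabilities, and concluded that their multifractal exponents do depend on temperature, even beyond the crossover. They reported that the information dimension $D_1$ decreases on cooling, and that the smallest singularity exponent $\alpha_{\min}$ drops from 0.56 at $T^*=10^{-1}$ to 0.36 at $T^*=10^{-3}$.

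The rigorous results that we know of concern non-interacting walkers. Kesten [5] proved a growth bound corresponding to $D\ge3/2$, and Procaccia and Zhang [6] treated the half-plane. Makarov's theorem $D_1=1$ [7] has a lattice version due to Lawler [8]. Halsey [9] related the growth rate to the third moment of harmonic measure, an idea put to rigorous use by Losev and Smirnov [10]. None of this applies directly to a walker that is steered by the deposit. Small drifts are treated in the perturbation theory of elliptic measure [11,12], from which we borrow the decomposition by distance to the boundary. The results cited there assume geometric regularity that a deposit need not have.

Here we compare the dipolar walker with the free one on an arbitrary deposit and at an arbitrary positive temperature. Section II defines the model and isolates the property of the interaction on which the comparison rests. Section III states and proves the results and compares them with Refs. [2–4]. Section IV says what remains open. Two appendices contain the random-walk estimates.

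## II. Model and method

We use the model of Refs. [2–4]. Sites belong to the cylinder $\mathbb Z_L\times\mathbb Z$, and $h(y)$ is the height of $y$. A *deposit* $A$ is a nearest-neighbour connected set consisting of the non-magnetic substrate $\{h\le0\}$ and finitely many particles, each with a unit dipole in $\mathbb R^3$. Let $H$ be its greatest height and $d(y)$ the Euclidean distance from $y$ to $A$.

A walker at $y$ with unit dipole $\mu$ has energy $E=\mu\cdot F(y)$. This is the sum of

$$\frac{\mu\cdot\mu_i-3(\mu\cdot\hat R_i)(\mu_i\cdot\hat R_i)}{|R_i|^3}$$

over all particles and their periodic images, $R_i$ being the separation. The sum converges absolutely.

The walker starts at a uniform site of the *launch row* $h=H+L$, with uniform orientation. Each trial move proposes a uniform neighbour and an independent uniform orientation. It is accepted with probability $\min\{1,e^{-\beta\Delta E}\}$, where $\beta=1/T^*$. The walker sticks when $d=1$. If it first reaches the *ceiling* $h=H+2L$, it is discarded and another is launched. Our results hold for all orientations of the deposited dipoles, so their relaxation rule plays no part.

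For an integer $1\le r\le L/10$ put $S_r=\{d\le r\}$, and let $\partial S_r$ be the set of its sites that have a neighbour outside it. Let $P_r(x)$ be the probability that a walker first enters $S_r$ at $x$, before being discarded. Let $W_r(x)$ be the same quantity for the *free* walker ($\beta=0$). Normalising gives probability distributions $p_r$ and $\omega_r$. Thus $p=p_1$ is the growth probability, and $\omega=\omega_1$ is the harmonic measure of the same deposit.

Write $\|p\|_q$ for the $\ell^q$ norm, $Z_q(p)=\sum_xp(x)^q$ and $I(p)=-\sum_xp(x)\ln p(x)$. As in Ref. [4], the multifractal exponents are defined at the lattice scale, as $L\to\infty$:

$$Z_q\sim L^{-\tau(q)},\qquad \|p\|_\infty\sim L^{-\alpha_{\min}},\qquad I\sim D_1\ln L .$$

The letters $C,c$ denote positive absolute constants, and $K$ denotes a constant between 1 and $e^{C(1+\beta)}$. They may change from line to line, but never depend on $L$, $q$ or the deposit. We assume that $L$ exceeds an absolute constant. Local estimates are made in the periodic lift to $\mathbb Z^2$, where $S_r$ is connected and infinite. $B(y,s)$ is the disc of radius $s$ about $y$.

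We ignore rejected moves, and write $Y_n$ for the position after $n$ accepted ones.

**Lemma 1.** *There is $\kappa=C\beta$ such that $\beta|F|\le\kappa$ outside $A$ and the following holds. Given the whole past, including orientations, a walker at $y$ with $d=d(y)>1$ moves to each neighbour with probability between $\frac14e^{-\kappa/d^2}$ and $\frac14e^{\kappa/d^2}$.*

*Proof.* Summing over all lattice sites at distance at least $d$ gives $|F|\le C/d$. The gradient of the pair interaction is $O(|R|^{-4})$, so any two neighbours $y',y''$ of $y$ satisfy $|F(y')-F(y'')|\le C/d^2$. For $d<4$ this already follows from the first bound.

The probability of moving to $y'$ is proportional to

$$\int\min\{1,e^{-\beta(\mu'\cdot F(y')-E)}\}\,d\mu' ,$$

where $d\mu'$ is the uniform probability measure on the sphere. The function $t\mapsto\ln\min\{1,e^{-t}\}$ is 1-Lipschitz. Hence these four weights have ratios at most $e^{C\beta/d^2}$. ∎

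Stop the walker at the time $\sigma$ when it reaches $S_r$ or the ceiling. Let $g(y)$ be its mean number of earlier visits to $y$. For a function $u$, put $|\nabla u(y)|=\max_{y'\sim y}|u(y')-u(y)|$. If $u$ is discrete harmonic between $S_r$ and the ceiling, then only the bias contributes to the mean of $u(Y_{n+1})-u(Y_n)$. Summing over $n$,

$$|\mathbb E\,u(Y_\sigma)-\mathbb E\,u(Y_0)|\le C\kappa\sum_y g(y)\,\frac{|\nabla u(y)|}{d(y)^2}. \tag{1}$$

Finally, let $\delta(y)$ be the distance from $y$ to $S_r$. Let $\Pi(y,x)$ be the probability that a free walker from $y$ stops at $x\in\partial S_r$. Sites between $S_r$ and the ceiling form the *upper zone* if $h\ge H+L/2$, and the *lower zone* otherwise. Every row up to $H$ meets $A$, so $\delta\le d\le L$ in the lower zone and $L/2\le d\le3L$ in the upper zone.

## III. Results and discussion

We begin with the distance beyond which the deposit cannot steer the walker appreciably.

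**Theorem 1.** *There are absolute constants $C_0,C$ such that, for every deposit, every integer $r$ with $\max(1,C_0/T^*)\le r\le L/10$, and every $1\le q\le\infty$,*

$$\|p_r-\omega_r\|_q\le\frac{C}{rT^*}\,\|\omega_r\|_q .$$

*Proof.* We drop the index $r$ from $S,P,W$, put $\theta=1-1/q$, and use Lemmas 2–5 of Appendix A. For $u=\Pi(\cdot,x)$, the left side of (1) is $|P(x)-W(x)|$.

In the upper zone, $|\nabla\Pi(y,x)|\le CW(x)/L$ by Lemma 5, and the total of $g$ is at most $CL^2$ by Lemma 2. This zone contributes at most $C\kappa W(x)/L$.

Divide the lower zone into layers $\{\ell\le\delta<2\ell\}$, with $\ell=1,2,4,\dots$. In each layer choose a maximal set $\mathcal N_\ell$ of sites with mutual distances greater than $\ell/2$. Partition the layer into cells $Q_z\subset B(z,\ell/2)$, $z\in\mathcal N_\ell$, and let $\pi_z$ be the probability that the dipolar walker visits $Q_z$.

By Lemma 2, the total of $g$ over $Q_z$ is at most $C\ell^2\pi_z$. On $Q_z$ we have $d\ge(r+\ell)/2$, and the Harnack and difference estimates give $|\nabla\Pi(y,x)|\le C\,\Pi(z,x)/\ell$. Therefore

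$$|P(x)-W(x)|\le\frac{C\kappa}{L}W(x)+C\kappa\sum_\ell\frac{\ell}{(r+\ell)^2}\,V_\ell(x),\qquad V_\ell(x)=\sum_{z\in\mathcal N_\ell}\pi_z\Pi(z,x). \tag{2}$$

We first bound $V_\ell$ in terms of $\pi$. By path reversal, $\Pi(y,x)$ is the mean number of visits to $y$ by a free walker that starts at $x$ and is stopped on returning to $S$ or reaching the ceiling. The discs $B(z,\ell/4)$ are disjoint and lie in $\{\ell/2\le\delta\le3\ell\}$. Harnack's inequality and Lemmas 2 and 4 give

$$\sum_{z\in\mathcal N_\ell}\Pi(z,x)\le\frac{C}{\ell^2}\sum_{y:\ \ell/2\le\delta(y)\le3\ell}\Pi(y,x)\le\frac{C}{\min(\ell,\sqrt{r\ell})}.$$

Also $\sum_x\Pi(z,x)\le1$. Interpolating between these $\ell^\infty$ and $\ell^1$ bounds,

$$\|V_\ell\|_q\le C\min(\ell,\sqrt{r\ell})^{-\theta}\,\|\pi\|_q , \tag{3}$$

where the norm of $\pi$ is taken over $\mathcal N_\ell$.

We next bound $\pi$ in terms of $P$. Let $z^*$ be a site of $S$ nearest to $z$, and let $1\le s\le\ell$. Lemma 3, applied at the first visit to $Q_z$, gives

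$$\pi_z\le C(\ell/s)^{6/5}\sum_{x\in B(z^*,s+s_0)}P(x),$$

with $s_0$ an absolute constant. By Lemma 4 the sum has at most $Cs\max(1,s/r)$ non-zero terms. For fixed $\ell$, each $x$ belongs to a bounded number of these discs. Hölder's inequality thus yields

$$\|\pi\|_q\le C(\ell/s)^{6/5}\,[s\max(1,s/r)]^\theta\,\|P\|_q . \tag{4}$$

If $\ell\le r$, take $s=\ell$. Then (3) and (4) give $\|V_\ell\|_q\le C\|P\|_q$. If $t=\ell/r>1$, the choices $s=\ell$ and $s=r$ give

$$\|V_\ell\|_q\le C\min\{t^{3\theta/2},\,t^{6/5-\theta/2}\}\,\|P\|_q\le C\,t^{9/10}\|P\|_q ,$$

where we use the first entry for $\theta\le3/5$ and the second otherwise. Since $9/10<1$, the dyadic sum in (2) converges:

$$\sum_{\ell\le r}\frac{\ell}{r^2}+\sum_{\ell>r}\frac1\ell\Big(\frac{\ell}{r}\Big)^{9/10}\le\frac Cr .$$

Hence $\|P-W\|_q\le C(\kappa/r)(\|P\|_q+\|W\|_q)$. For $C_0$ large the term in $P$ can be absorbed, leaving

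$$\|P_r-W_r\|_q\le\frac{C\beta}{r}\,\|W_r\|_q . \tag{5}$$

The case $q=1$ shows that the total masses have ratio $1+O(\beta/r)$. Normalising proves the theorem. ∎

Within distance $1/T^*$ of the deposit the interaction need not be weak. Our main result shows that even this region cannot change the exponents.

**Theorem 2.** *Let $T^*>0$ and $L\ge C(1+\beta)$. For every deposit:*

*(a) For all $1\le q\le\infty$, with maximum and minimum taken site by site,*

$$\|\max(p,\omega)\|_q\le K\,\|\min(p,\omega)\|_q .$$

*(b) The two landing sites $X\sim p$ and $X'\sim\omega$ can be coupled so that $\mathbb E|X-X'|^{1/3}\le K$. Moreover, $|I(p)-I(\omega)|\le C(1+\beta)$.*

*Proof of (a).* Fix $r=\lceil C_1(1+\beta)\rceil\ge3$, with $C_1$ so large that Lemma 2 applies and (5) gives $\|P_r-W_r\|_q\le\frac12\|W_r\|_q$.

From a site with $d>1$, step towards a nearest site of $A$ along the larger coordinate difference. The new distance satisfies $d'^2\le d^2-\sqrt2\,d+1\le(d-\frac13)^2$. Repeating this leads from any $y\in S_r\setminus S_1$ to a sticking site $\psi(y)$ in at most $3r$ steps, along which $\sum d^{-2}\le C$. By Lemma 1, either walker follows this *direct path* with probability at least $4^{-3r}e^{-C\kappa}\ge1/K$. Thus, for $y\in\partial S_r$,

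$$\min(P_1,W_1)(\psi(y))\ge K^{-1}\min(P_r,W_r)(y).$$

The map $\psi$ is at most $Cr^2$-to-one, and $\min(P_r,W_r)\ge W_r-|P_r-W_r|$. Therefore

$$\|\min(P_1,W_1)\|_q\ge K^{-1}\|W_r\|_q . \tag{6}$$

With $q=1$ and Lemma 5, this shows that $P_1$ and $W_1$ have total mass at least $1/K$.

Now let the walker run until it sticks or is discarded. Start it in any state with $d\le\ell$, where $\ell\ge r$. By Lemma 2 and the direct path, it stops within $C\ell^2$ steps with probability at least $1/K$. Repeating the attempt, and absorbing $r^2$ into $K$, we find that from any state

$$\mathbb E\,\#\{\text{visits to }\{d\le\ell\}\}\le K\ell^2\qquad(\ell\ge1). \tag{7}$$

For the upper bound we use detailed balance. The accepted moves between states $v=(y,\mu)$ and $v'=(y',\mu')$, with $y\sim y'$, have density

$$\frac{b(v,v')}{m(v)},\qquad b(v,v')=\min\{e^{-\beta E(v)},e^{-\beta E(v')}\},\qquad m(v)=\sum_{y'\sim y}\int b(v,v')\,d\mu' .$$

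The function $b$ is symmetric, and both $b$ and $m/4$ lie in $[e^{-\kappa},e^\kappa]$. Let $G(y,y')$ be the mean number of visits to $y'$ before stopping, for a walker started at $y$ with uniform orientation. Reversing paths gives $G(y,y')\le e^{2\kappa}G(y',y)$.

Let $J(y,x)$ be the probability that this walker sticks at $x$. Then $\sum_xJ(y,x)\le1$. A walker that sticks at $x$ arrives from a neighbour $x'\notin S_1$, so by (7)

$$\sum_{y\in\partial S_r}J(y,x)\le e^{2\kappa}\sum_{x'\sim x,\ x'\notin S_1}\ \sum_{y\in\partial S_r}G(x',y)\le K .$$

Given the previous state and the new position, the orientation after a move has density at most $e^{2\kappa}$. Applying this at the first entrance to $S_r$,

$$P_1(x)\le e^{2\kappa}\sum_{y\in\partial S_r}P_r(y)J(y,x).$$

Interpolation now gives $\|P_1\|_q\le K\|P_r\|_q\le K\|W_r\|_q$. The same argument bounds $\|W_1\|_q$. Together with (6) and the bounds on the total masses, this proves (a).

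*Proof of (b).* Here $\Pi$ and $g$ refer to $S_1$. By Kantorovich duality it suffices to show that $|\sum_xp(x)f(x)|\le K$ whenever

$$|f(x)-f(x')|\le|x-x'|^{1/3}\quad\text{and}\quad\sum_x\omega(x)f(x)=0 .$$

Extend $f$ to all sites with the same modulus, and put $u(y)=\sum_x\Pi(y,x)f(x)$. This function vanishes on the ceiling and averages to zero on the launch row.

By Beurling's estimate (A1), the displacement of a free walker from $y$ to its stopping point has moment of order $1/3$ at most $Cd(y)^{1/3}$. Applied to the launch row, with Lemma 5, this gives $|f|\le CL^{1/3}$ on the ceiling. The free walker reaches the ceiling with probability at most $C(d/L)^{1/2}$. Hence $|u-f|\le Cd^{1/3}$.

The difference estimate then gives $|\nabla u|\le Cd^{-2/3}$; in the upper zone we first extend $u$ by odd reflection in the ceiling. By (1) and (7),

$$\Big|\sum_xP_1(x)f(x)\Big|\le C\kappa\sum_yg(y)d(y)^{-8/3}\le K\sum_{\ell=1,2,4,\dots}\ell^{-2/3}\le K .$$

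Dividing by the mass of $P_1$ proves the coupling bound.

The weight $(1+|v|)^{-3}$ is summable on the cylinder, uniformly in $L$. Gibbs' and Jensen's inequalities therefore bound the entropy of $X-X'$ by

$$C+3\,\mathbb E\ln(1+|X-X'|)\le C+9\ln\big(1+\mathbb E|X-X'|^{1/3}\big)\le C(1+\beta).$$

Each of $X,X'$ is determined by the other and by $X-X'$, so their entropies differ by at most this amount. ∎

In particular,

$$K^{-q}\le Z_q(p)/Z_q(\omega)\le K^q\qquad(q\ge1).$$

Along any sequence of deposits with $L\to\infty$, the dipolar and free walkers thus have the same $\tau(q)$ for $q\ge1$, the same $\alpha_{\min}$ and the same $D_1$, whenever these exist. The bounds are deterministic, so they also hold for ensemble averages. Two consequences do not depend on how the deposit was grown.

**Corollary.** *Under the hypotheses of Theorem 2,*

$$\max_xp(x)\le K\,\frac{\sqrt{\min(H+1,L)}}{L}. \tag{8}$$

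*At fixed $T^*>0$, $I(p)/\ln L\to1$ as $L\to\infty$, uniformly over deposits. Thus $\alpha_{\min}\ge1/2$ and $D_1=1$.*

*Proof.* By Theorem 2 it suffices to treat $\omega$. By Lemma 5, $\omega(x)\le Ce(x)$, where $e(x)$ is the probability that a free walker from $x$ reaches the ceiling before returning to $S_1$. Beurling's estimate gives $e(x)\le CL^{-1/2}$.

If $2H+2<L$, the walker must first reach row $2H+2$, which has probability at most $C(H+1)^{-1/2}$. From there it reaches the ceiling before row 0 with probability $(2H+2)/(H+2L)$. This proves (8). The limit $I(\omega)/\ln L\to1$ is derived from Lawler's theorem in Appendix B. ∎

Consequently the value $\alpha_{\min}\approx0.36$ and the decrease of $D_1$ reported in Ref. [4] cannot be asymptotic. This does not conflict with the measurements themselves, because our bound on $K$ is enormous at $T^*=10^{-3}$, whereas the simulations had $L\le1600$.

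We turn to the growth process. Let $A_N$ be the deposit after $N$ particles have landed on the bare substrate, $H_N$ its height, and $\omega^{(N)}$ its harmonic measure.

**Theorem 3.** *Let $T^*>0$ and $L\ge C(1+\beta)$. There is a constant $K$ such that:*

*(a) For all $N$,*

$$\frac LK\sum_{n<N}\mathbb E Z_3(\omega^{(n)})\le\mathbb EH_N\le KL\sum_{n<N}\mathbb E Z_3(\omega^{(n)})+CL .$$

*The same holds with the growth probabilities in place of $\omega^{(n)}$.*

*(b) $\Pr(H_N\ge h)\le Le^{-h}$ for every positive integer $h\ge K\min\{(N/L)^2,\,N/\sqrt L\}$.*

*Proof of (a).* We adapt the capacity argument of Refs. [9,10]. Remove the ceiling. Let $\nu$ be the landing distribution of a free walker launched uniformly from a row above $S_1$; it does not depend on the row. Define $\eta(A)=\sum_x\nu(x)h(x)$.

By Lemma 5, each return to the launch row contributes at most $CW_1(x)$ to $\nu(x)$, and the number of failed attempts has a geometric tail. Hence $c\,\omega\le\nu\le C\omega$. Below the launch row we have $d\le2L$, so by (A1) a walker there stops with probability at least $1/2$ before moving a further distance $CL$. The landing depth thus has an exponential tail on the scale $L$, and

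$$H-CL\le\eta(A)\le H+1. \tag{9}$$

Let $U(y)$ be $h(y)$ minus the mean landing height of a free walker from $y$. This function is non-negative, vanishes on $S_1$ and is harmonic elsewhere. Far above the deposit, $U-h$ tends to $-\eta(A)$, exponentially fast by Fourier expansion along the rows. Green's identity, applied to $U$ and the probability of landing at $x$, gives

$$L\nu(x)=\sum_{y\sim x}U(y).$$

Add a particle at $x$, and mark the new quantities with primes. The set $S_1$ gains the set $\Gamma$ of neighbours of $x$ outside $S_1$. The function $U-U'$ is bounded, harmonic outside $S_1'$, and equal to $U$ on $S_1'$. Evaluating it at infinity,

$$\eta'-\eta=\sum_{y\in\Gamma}\nu'(y)U(y).$$

Since $U'\le U$, each $y\in\Gamma$ satisfies $L\nu'(y)\le\sum_{y'\sim y}U(y')=4U(y)$. Also $\sum_{y\in\Gamma}\nu'(y)\ge\nu(x)$, because a walker landing at $x$ passes through $\Gamma$. As $|\Gamma|\le4$,

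$$\frac L{16}\,\nu(x)^2\le\frac L4\sum_{y\in\Gamma}\nu'(y)^2\le\eta'-\eta\le\frac4L\sum_{y\in\Gamma}U(y)^2\le4L\,\nu(x)^2 .$$

The mean increment of $\eta$ per dipolar particle is therefore within constant factors of $L\sum_xp(x)\omega(x)^2$. This mixed sum lies between $\sum\min(p,\omega)^3$ and $\sum\max(p,\omega)^3$, as do $Z_3(p)$ and $Z_3(\omega)$. By Theorem 2(a), all three agree within a factor $K$. Summing over particles and using (9), with $\eta(A_0)=1$, proves (a).

*Proof of (b).* We use Kesten's path count [5]. Trace the attachments back from the first particle to reach height $h$. This gives a path of $h$ sites, starting in row 1, that were filled in order onto deposits of height less than $h$.

There are at most $L4^h$ such paths and $\binom Nh$ choices of attachment times. By (8), each prescribed attachment has conditional probability at most $w=K\sqrt{\min(h,L)}/L$. Thus

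$$\Pr(H_N\ge h)\le L\,(4eNw/h)^h .$$

This is at most $Le^{-h}$ once $h\ge4e^2Nw$. After enlarging $K$, the stated condition implies this inequality. ∎

To read off exponents, define the saturation density $\rho_s=\liminf_{N\to\infty}N/(L\,\mathbb EH_N)$. Let $\bar Z_3$ be the upper limit of $N^{-1}\sum_{n<N}\mathbb EZ_3(\omega^{(n)})$. Part (a) says that

$$K^{-1}\le\rho_sL^2\bar Z_3\le K .$$

If $\rho_s=L^{D-2+o(1)}$, it follows that $D=\tau(3)$. Halsey's relation therefore holds at every positive temperature, and $\tau(3)$ may be computed with the interaction switched off.

Part (b) gives $\rho_s\ge L^{-1/2}/K$, that is, $D\ge3/2$. It also bounds the mean height $h_m$ of the upper surface by $K(N/L)^2$ for $N/L\ge\sqrt{\ln L}$. In the notation of Ref. [2], where $h_m\propto N^\phi$ and $D=1+1/\phi$, this again means $D\ge3/2$. An apparent dimension such as 1.4 can only be transient.

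## IV. Concluding remarks

We have shown that, on any deposit, dipolar forces leave the moments of order $q\ge1$ of the growth probabilities unchanged up to size-independent factors. They change the entropy and the landing site by bounded amounts. This gives $D_1=1$, $\alpha_{\min}\ge1/2$, the electrostatic relation and Kesten's bound at all $T^*>0$. The length in Theorem 1 is at most of order $1/T^*$. The constants in Theorem 2 are exponential in $1/T^*$, like the crossover height observed in Ref. [3], although we do not claim that either dependence is optimal.

Theorems 1 and 2 compare two walkers on the *same* deposit. They do not show that deposits *grown* at different temperatures have the same fractal dimension, as proposed in Ref. [2], since bounded differences per particle might accumulate. Theorem 3 reduces that question, for the saturation density, to the third moment of ordinary harmonic measure in the two ensembles. We have not treated $q<1$, $T^*=0$, or the off-lattice model of Ref. [1].

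## Appendix A: Random-walk estimates

We use Donsker's invariance principle and three standard facts about the free walk on $\mathbb Z^2$ [13,14].

1. *Harnack and difference estimates.* If $u$ is harmonic in $B(y,R)$, then $|\nabla u(y)|\le C\sup|u|/R$. If also $u\ge0$, its values on $B(y,R/2)$ agree within a factor $C$, and $|\nabla u(y)|\le Cu(y)/R$.

2. *Beurling's estimate.* Let $S$ be connected and infinite, and start the walk at distance $\delta\ge0$ from $S$. Then
$$\Pr(\text{it moves a distance }t\text{ before hitting }S\text{ at a positive time})\le C\sqrt{(1+\delta)/t}. \tag{A1}$$

3. *Escape from a disc.* A walk started at $x$, with $r-1<|x-a|\le r$, reaches distance $r+t$ from $a$ before returning to $B(a,r)$ with probability at most $C/\min(t,r)$, for $t\ge1$. This follows by optional stopping for the potential kernel $\frac2\pi\ln|y|+\text{const}+O(|y|^{-2})$.

In Lemmas 2–4, $S=S_r$ with $r\ge C_0\beta$, and walkers stop at $S$ or the ceiling.

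**Lemma 2.** *From any state outside $S$, the laws of the stopped position paths of the two walkers are within total variation distance $C\kappa/r$. For $C_0$ large and $\ell\ge1$, either walker started in $\{\delta\le\ell\}$ stops within $C\ell^2$ steps with probability at least $1/4$. From any state, its mean number of visits to that set is at most $C\ell^2$.*

*Proof.* By (A1), a free walker in $\{\delta\le\ell\}$ stops before moving a distance $C\ell$ with probability at least $3/4$. An unstopped walk moves that far within $C'\ell^2$ steps with probability at least $3/4$. So the walker stops within $C'\ell^2$ steps with probability at least $1/2$. Repeating the attempt bounds its mean number of visits.

The bounds of Lemma 1 persist when we condition on past positions only. By Hoeffding's lemma, the relative entropy of a uniform step with respect to a dipolar step is at most $\kappa^2/(2d^4)$. The chain rule and the occupation bound just proved show that the relative entropy of the free path with respect to the dipolar path is at most

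$$C\kappa^2\sum_{j\ge0}(2^jr)^2(2^jr)^{-4}\le C\kappa^2/r^2 .$$

Pinsker's inequality gives the first claim. Taking $C_0$ large makes the distance at most $1/4$, and the remaining claims follow for the dipolar walker too. ∎

**Lemma 3.** *There is an absolute $s_0$ such that the following holds for $C_0$ large. Let $z$ be in the lower zone, $\delta=\delta(z)$, $z^*$ a nearest site of $S$, and $1\le s\le\delta$. From any state with position in $B(z,\delta/2)$, the dipolar walker stops in $S\cap B(z^*,s+s_0)$ with probability at least $c(s/\delta)^{6/5}$.*

*Proof.* For a large constant $M$ put $\delta_k=M^{-k}\delta$. Let $z_k$ be the point of the segment $[z^*,z]$ at distance $\delta_k$ from $z^*$. The open discs $B(z_k,\delta_k)$ avoid both $S$ and the ceiling.

Brownian motion started in $B(z_k,\delta_k/2)$ hits $B(z_{k+1},\delta_{k+1}/4)$ before leaving $B(z_k,\delta_k-\delta_{k+1}/4)$ with probability at least $c_1/M$. Here $c_1$ is absolute, as one sees from the Green function of the disc. Fix $M$ so that $c_1/(4M)\ge M^{-6/5}$.

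By the invariance principle there is $R_0\ge1$ such that, whenever $\delta_k\ge R_0$, the free walker passes from $B(z_k,\delta_k/2)$ to $B(z_{k+1},\delta_{k+1}/2)$ without stopping with probability at least $c_1/(2M)$. By Lemma 2, with $C_0$ large, the dipolar walker does so with probability at least $M^{-6/5}$.

Let $\varepsilon$ be a small absolute constant, $s_0=R_0/\varepsilon$ and $s'=\max(s,s_0)$. Iterate until the first $k$ with $\delta_k\le\varepsilon s'$. This succeeds with probability at least $M^{-6k/5}\ge c(s/\delta)^{6/5}$, and leaves the walker within $2\varepsilon s'$ of $z^*$. By (A1) and Lemma 2, it then hits $S$ before leaving $B(z^*,s')$ with probability at least $1/4$. That disc lies below the ceiling. ∎

**Lemma 4.** *A disc of radius $s\ge1$ contains at most $Cs\max(1,s/r)$ sites of $\partial S$. A free walker from $x\in\partial S$ reaches $\{\delta\ge\ell/2\}$ before returning to $S$ with probability at most $C/\min(\ell,\sqrt{r\ell})$.*

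*Proof.* For $x\in\partial S$ choose a nearest site $a\in A$. Then $R=|x-a|$ lies in $(r-1,r]$, and $B(a,r)\subset S$.

The count is trivial for $r<20$. Otherwise, classify the sites $x$ by which of twelve equal sectors contains the direction of $a-x$. Let $e$ be the unit vector along the axis of the sector of $x$. For $10\le t\le r/2$,

$$|x+te-a|^2\le R^2-2Rt\cos15^\circ+t^2\le(R-t/2)^2 .$$

Thus no site within distance 1 of $x+te$ belongs to $\partial S$. Inside a disc of radius $s\le r/4$, each strip of width 1 parallel to $e$ therefore contains a bounded number of sites of that class. This gives $Cs$ sites in all. Larger discs are covered by $C(s/r)^2$ discs of radius $r/4$.

For the escape bound we may assume $\ell\ge10$. A site with $\delta\ge\ell/2$ is at distance at least $r+\ell/2-2$ from $a$. For $\ell\le10r$, fact 3 gives $C/\ell$. For $\ell>10r$, reaching distance $2r$ from $a$ has probability at most $C/r$. By (A1), continuing from there has probability at most $C\sqrt{r/\ell}$. ∎

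**Lemma 5.** *Let $1\le r\le L/10$.*

*(i) From every launch site, the free walker reaches $S_r$ before the ceiling with probability at least $c$.*

*(ii) $\Pi(y,x)\le CW_r(x)$ for $h(y)\ge H+L/4$, and $|\nabla\Pi(y,x)|\le CW_r(x)/L$ in the upper zone.*

*(iii) $W_1(x)=4e(x)$, where $e(x)$ is the probability that a free walker from $x$ reaches the ceiling before returning to $S_1$.*

*Proof.* (i) With probability at least $c$, the walk comes within a small multiple of $L$ of a highest site of $A$ before reaching the ceiling. Now apply (A1).

(ii) $W_r(x)$ is the average of $\Pi(\cdot,x)$ over the launch row. A bounded chain of Harnack inequalities gives the first bound up to that row, and the maximum principle gives it above. Odd reflection in the ceiling and the difference estimate give the second bound.

(iii) By path reversal, $LW_1(x)$ is the mean number of visits to the launch row by the walk from $x$. From each such visit, the walk goes to the ceiling without returning to that row with probability $1/(4L)$. Decomposing according to the last visit gives $e(x)=W_1(x)/4$. ∎

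## Appendix B: The information dimension

Let $\Lambda\subset\mathbb Z^2$ be finite and connected, of radius $n$, and let $\omega_\Lambda$ be its harmonic measure from infinity. We use two published results.

- Lawler's theorem [8] implies that, for each $\varepsilon>0$, the sites with $\omega_\Lambda(x)\notin[n^{-1-\varepsilon},n^{-1+\varepsilon}]$ carry a total mass that tends to zero as $n\to\infty$, uniformly in $\Lambda$.
- $\omega_\Lambda(x)$ is within absolute constant factors of the probability that a walk from $x$ reaches distance $5n$ from the centre before returning to $\Lambda$ [13].

To transfer the first to the cylinder, fix an integer $M\ge8$ and consider the rectangle $[-ML,ML]\times[H-ML,H+2L]$ in the lift. Let $\Lambda$ consist of its left, bottom and right sides, together with the part of $S_1$ inside it. This set is connected and has radius of order $ML$. Represent the sites of $\partial S_1$ by their lifts with horizontal coordinate in $[0,L)$.

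A walk escaping from such a site inside the rectangle must cross the ceiling before returning to $S_1$. Hence $\omega_\Lambda(x)\le CW_1(x)$ by Lemma 5(iii).

Let $W'(x)$ be the part of $W_1(x)$ due to lifted paths of diameter at most $ML/4$. By (A1),

$$\sum_x\big(W_1(x)-W'(x)\big)\le CM^{-1/2}.$$

Reverse these paths as in Lemma 5(iii). This shows that $W'(x)$ is at most four times the probability that a walk from $x$ reaches the launch row before returning to $S_1$, while staying within $ML/4$ of $x$. If $W'(x)>0$, such a walk stays at distance at least $ML/2$ from the three sides. From the launch row it then escapes from $\Lambda$ with probability at least $c_M>0$. Hence $W'(x)\le C_M\,\omega_\Lambda(x)$.

The sites with $W'<W_1/2$ have $\omega$-mass at most $CM^{-1/2}$. On all other sites of positive mass, $\omega$ and $\omega_\Lambda$ agree within a factor depending only on $M$. Let $L\to\infty$ and then $M\to\infty$. For $X'\sim\omega$, Lawler's theorem gives

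$$-\frac{\ln\omega(X')}{\ln L}\longrightarrow1$$

in probability, uniformly over deposits.

It remains to pass to the mean. Fix a launch site $y_0$ and put $\lambda(x)=c(1+|x-y_0|)^{-3}$, with $c$ so small that $\sum_x\lambda(x)\le1$. Then

$$\Pr\big(\omega(X')\le e^{-t}\lambda(X')\big)\le e^{-t}.$$

By (A1) and Lemma 5(i), $\mathbb E\ln^2(2+|X'-y_0|)\le C\ln^2L$. Together these give $\mathbb E\ln^2\omega(X')\le C\ln^2L$. The ratio above is therefore uniformly integrable, and $I(\omega)/\ln L\to1$ uniformly over deposits.
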